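\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}

\begin{document}
\begin{frontmatter}

\title{Dynamical system of inhomogeneous and anisotropic running vacuum models for different possibilities of $G$ and $\rho_\Lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
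We study cosmological models in which $\Lambda$ is an arbitrary smooth function of the Hubble parameter $H$, outside the Friedmann--Lema\^{i}tre--Robertson--Walker (FLRW) class. For $\Lambda=\Lambda_0+\alpha_2H^2$ the de Sitter point is known to attract flat FLRW solutions when $\alpha_2<3$. We prove that this condition, and in general $\Lambda_H(H_*)<6H_*$ at a de Sitter value $H_*$, gives nonlinear future stability with no symmetry assumption, on every closed orientable three-manifold. Here the matter is irrotational geodesic dust and $H$ is the expansion rate of the total volume. For large homogeneous data and a perfect fluid with $0<\gamma\le2$, we find the optimal bound on shear and curvature below which all Bianchi I--VIII models approach de Sitter space. For the quadratic law with $\gamma<2$, no bound is needed if $0\le\alpha_2<3$. For every $\alpha_2<0$ the bound is finite and explicit, and recollapse occurs above it. Finally, we show that spatial curvature feeds the matter density at order $a^{-2}$. The geometric results hold whether $G$, $\rho_\Lambda$ or both vary, and we determine the late time behaviour of $G$ in these cases.
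\end{abstract}

\end{frontmatter}

\section{Introduction}

The accelerated expansion of the Universe \cite{Riess,Perlmutter} is most simply described by a positive cosmological constant. The difficulty of explaining its size \cite{Weinberg} has motivated running vacuum models, in which $\Lambda$ depends on the Hubble parameter and the gravitational coupling $G$ may vary as well \cite{Shapiro,Sola}. For constant $\Lambda$, late time acceleration does not depend on exact symmetry. Wald \cite{Wald} proved that expanding Bianchi I--VIII models approach de Sitter space. Nonlinear stability without symmetry was proved by Friedrich \cite{Friedrich86} in vacuum, by Ringstr\"om \cite{Ringstrom} for scalar fields and arbitrary spatial topology, and by Had\v{z}i\'c and Speck \cite{HS} and Friedrich \cite{Friedrich17} for dust. These theorems do not apply to a running $\Lambda$, which exchanges energy with matter and need not preserve the energy conditions.

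Stachowski and Szyd{\l}owski \cite{Stachowski} treated flat FLRW models with $\Lambda(H)$ as dynamical systems and obtained the condition $\alpha_2<3$ for $\Lambda=\Lambda_0+\alpha_2H^2$. Sonia and Surendra Singh \cite{SS}, whose paper is our starting point, obtained the same condition for a general barotropic index and examined three possibilities for $G$ and $\rho_\Lambda$. Basilakos et al.\ \cite{Basilakos} allowed other powers of $H$ and a second fluid, which can represent isotropic curvature. Chaudhary et al.\ \cite{Chaudhary} combined a fixed point analysis with recent data. Beyond FLRW, linear perturbations have been studied \cite{Perico,Wands}, and Chen et al.\ \cite{Chen} have studied the isotropization of Bianchi I models with scale dependent $G$ and $\Lambda$ by series and numerical methods. We know of no nonlinear stability theorem without symmetry for $\Lambda(H)$, and of no optimal no-hair criterion covering the Bianchi types.

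In this paper we prove both. Section 2 contains definitions and two published theorems. Section 3 is divided into three cases, as in \cite{SS}. Case I has constant $G$ and contains the geometric analysis. There, part A writes the field equations as a hyperbolic system and part B proves stability without symmetry (Theorem \ref{main}). Part C treats large homogeneous data (Theorem \ref{large} and Corollary \ref{quad}), and part D gives the late time matter density (Theorem \ref{late}). Case II has constant $\rho_\Lambda$, and in Case III both $G$ and $\rho_\Lambda$ vary. Section 4 is the conclusion.

Several of our tools are borrowed. The geodesic coupling of vacuum and dust is that of De-Santiago, Wands and Wang \cite{Wands}, and the averaging is Buchert's \cite{Buchert}. Part A uses Ashtekar's complex connection \cite{Ashtekar}, for which symmetric hyperbolic vacuum systems were found in \cite{Iriondo,Yoneda}. A related system in geodesic gauge appears in \cite{FS}. Deducing decay from the damping in a frame system goes back to Reula \cite{Reula}; see also \cite{Alho}. The additional steps here are the control of the feedback from $H$ to $\Lambda$, and a comparison argument which does not need the matter density to remain positive.

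\section{Preliminaries}

We consider metrics $g=-dt^2+h_t$ of two kinds.
\begin{description}
\item[Closed models.] The $h_t$ are arbitrary smooth metrics on a closed, connected, oriented three-manifold $M$. The $h_t$-volume average is denoted by $\av{\cdot}$.
\item[Bianchi models.] The $h_t$ are left invariant metrics on a simply connected three-dimensional Lie group. Scalars are constant in space and $\av u=u$.
\end{description}
Let $k=\frac12h^{-1}\dot h$ and $\theta=\tr k$. The shear is $\sigma=k-\frac13\theta I$, with $\sigma^2=\frac12|\sigma|^2$. We write $\Ric$ and $R$ for the Ricci and scalar curvatures of $h_t$, and put $K=-R/2$. The Hubble parameter and the scale factor are defined by
\[
H=\tfrac13\av\theta=\dot a/a,\qquad a(0)=1 .
\]
A dot is $\partial_t$, and a prime is $d/d\Theta$ with $\Theta=\ln a$. A subscript $0$ on a dynamical variable denotes its initial value. The function $\Lambda:\mathbb R\to\mathbb R$ is smooth, with derivative $\Lambda_H$.

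\begin{definition}
\textbf{De Sitter value}: A number $H_*>0$ with $\Lambda(H_*)=3H_*^2$. Its slope is $\nu=\Lambda_H(H_*)/(6H_*)$. For $\Lambda=\Lambda_0+\alpha_2H^2$ we have $\nu=\alpha_2/3$.
\end{definition}

\begin{definition}
\textbf{Asymptotically de Sitter solution}: A solution defined for all $t\ge0$ such that $k\to H_*I$ uniformly for some de Sitter value $H_*$, and $a^{-2}h_t$ converges in $C^2$ to a Riemannian metric $h_\infty$.
\end{definition}

Such a solution is future causally geodesically complete. Indeed, the $h_t$ are complete and uniformly equivalent on bounded time intervals, so $t\to\infty$ along a future inextendible causal geodesic. Once $k$ is positive definite, $t$ is a concave function of the affine parameter, so that parameter is unbounded.

\begin{definition}
\textbf{Stalling and recollapse}: A Bianchi solution with $H_0>0$ stalls if $a$ is bounded on the maximal interval $[0,t_+)$ on which $H>0$. It recollapses if $H$ becomes negative.
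\end{definition}

\begin{theorem}[\cite{Milnor,Wald}]\label{curv}
Left invariant metrics of types I--VIII have $R\le0$, and equality is possible only in types I and VII$_0$. In type IX, $R$ is at most the scalar curvature of the round metric of the same volume.
\end{theorem}

In type IX we let $R_+$ be the scalar curvature of the round metric with the initial volume. In the other types we put $R_+=0$. Thus $K\ge-R_+/(2a^2)$ in every Bianchi model.

A closed oriented three-manifold is parallelizable. We fix a frame $X_1,X_2,X_3$ and a volume form on $M$, and put
\[
\|u\|^2=\sum_{|\alpha|\le4}\int_M|X^\alpha u|^2 ,
\]
where $X^\alpha$ runs over words in the $X_i$. This norm controls the $C^2$ norm, and $\|uu_1\|\le C\|u\|\|u_1\|$.

\begin{theorem}[\cite{Kato,Taylor}]\label{kato}
Consider $B^0(U)\dot U=B^i(U)X_iU+b(U)$ on $M$, with coefficients smooth on an open set $\mathcal O$, all matrices symmetric and $B^0$ positive definite. Smooth data with values in $\mathcal O$ have a unique smooth local solution. It continues as long as $\|U\|$ is bounded and $U$ stays in a compact subset of $\mathcal O$. On compact time intervals it depends continuously on the data in the norm $\|\cdot\|$.
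\end{theorem}

\section{Nonlinear stability analysis for different possibilities of $G$ and $\rho_\Lambda$}

The field equations are $G_{\alpha\beta}+\Lambda(H)g_{\alpha\beta}=8\pi G\,T_{\alpha\beta}$. The matter is a perfect fluid with velocity $\partial_t$ and pressure $p_m=(\gamma-1)\rho_m$. We take $0<\gamma\le2$ in Bianchi models and $\gamma=1$ in closed models.

The meaning of $\Lambda(H)$ without symmetry needs a comment. If dust moves on geodesics, the contracted Bianchi identity forces $\Lambda$ to be constant on the slices orthogonal to it \cite{Wands}. We therefore need one value of $H$ on each slice, and we use the expansion rate of its volume. In homogeneous models this is the usual Hubble parameter.

Put $\mu=8\pi G\rho_m$, $\rho_\Lambda=\Lambda/(8\pi G)$ and $\varrho=\mu+\Lambda$. In an orthonormal frame parallel along $\partial_t$, the field equations are
\begin{gather}
\tfrac13\theta^2=\varrho+\sigma^2+K,\qquad \dv k=d\theta,\label{con}\\
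\dot k+\theta k+\Ric=\bigl(\Lambda+\tfrac12(2-\gamma)\mu\bigr)I.\label{ev}
\end{gather}
They imply the Raychaudhuri equation and the balance law
\begin{gather}
\dot\theta=-|k|^2-\tfrac12(3\gamma-2)\mu+\Lambda=-\tfrac32\gamma\mu-3\sigma^2-K,\label{ray}\\
\dot\varrho=-\gamma\theta\mu.\label{bal}
\end{gather}
Initial data are pairs $(h,k)$ with $\dv k=d\theta$. The first constraint then defines $\varrho$ and $\mu$. We impose no sign on $\mu$ during the evolution.

The coupling $G$ does not occur separately in \eqref{con}--\eqref{bal}. The three cases below therefore have the same geometry, and differ only in how $\mu$ is factored as $8\pi G\rho_m$.

\subsection*{Case I: Dynamical system analysis when $G$ is constant}

Here \eqref{bal} reads $\dot\rho_m+\gamma\theta\rho_m=-\dot\rho_\Lambda$. Case I of \cite{SS} also holds $\rho_\Lambda$ constant. We drop this requirement, since it would make $\Lambda$ constant along the solution.

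\subsubsection*{A. Reduction to a symmetric hyperbolic system}

For $\mathbb C^3$-valued forms on $M$, put $\alpha\cdot\beta=\alpha^a\wedge\beta^a$ and $(\alpha\times\beta)^c=\epsilon_{cab}\,\alpha^a\wedge\beta^b$. Let $\omega=(\omega^a)$ be an oriented coframe, with dual frame $e_a$, metric $h=\omega^a\otimes\omega^a$, volume form $v$ and Hodge operator $*$. We identify a one-form $\alpha^a=\alpha_{ab}\omega^b$, or a two-form $\beta^a=\beta_{ab}{*\omega^b}$, with its matrix. For a one-form $\alpha$,
\begin{equation}\label{id}
\tfrac12\omega\times\omega=*\omega,\quad
\alpha\times\omega=\omega\times\alpha=*\bigl((\tr\alpha)I-\alpha^T\bigr),\quad
\tfrac12\alpha\times\alpha=*\cof\alpha ,
\end{equation}
where $\cof$ is the cofactor matrix. For a one-form and a two-form, in either order, $\alpha\cdot\beta=\alpha_{ab}\beta_{ab}v$ and $(\alpha\times\beta)^c=\epsilon_{cab}\alpha_{ad}\beta_{bd}v$.

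Our unknowns are $\omega$, a real function $\varrho$, and a one-form $A=w+\ii k$ with $w$ and $k$ real. For the moment $k$ need not be symmetric. Let $\F=dA+\frac12A\times A$, with matrix $f$. Consider
\begin{equation}\label{red}
\partial_t\omega=k,\qquad \partial_tA=-\ii\phi,\qquad \partial_t\varrho=-\theta\mu,
\end{equation}
where $\phi=*\F+\frac12\mu\omega$, $\theta=\tr k$, $\mu=\varrho-\Lambda(H)$ and $3H=\int\theta v/\int v$.

\begin{lemma}\label{local}
Let $(h,k)$ be smooth initial data for a closed model. Let $\omega$ be an orthonormal coframe and $w$ its Levi-Civita connection, so that $d\omega+w\times\omega=0$. Then the conclusions of Theorem \ref{kato} hold for \eqref{red}, and its solution is the unique solution of \eqref{con}--\eqref{ev} with these data.
\end{lemma}

\begin{proof}
\emph{Step 1: existence.} Take components with respect to the fixed frame $X_i$. The only spatial derivatives occur in $\partial_tA^a=-\ii*dA^a+\dots$, which is three copies of Maxwell's equations. The matrix $-\ii\,\xi\times$ is Hermitian with respect to $h$ for every real covector $\xi$. So the system is symmetric hyperbolic where $\det\omega>0$.

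It differs from the form in Theorem \ref{kato} only through the number $\Lambda(H)$. This number has no spatial derivatives. When $U$ takes values in a compact subset of $\{\det\omega>0\}$, it is bounded and is Lipschitz in $U$ for the $L^2$ norm. The proof of Theorem \ref{kato} uses energy bounds for the iterates and for their differences, and such a term affects neither.

\emph{Step 2: the constraints.} Define
\[
\T=d\omega+w\times\omega,\qquad q_c=\epsilon_{cab}k_{ab},\qquad m_c=\epsilon_{cab}f_{ab},\qquad z=\tr f+\varrho .
\]
Suppose that $\T=0$ and $q=0$. Then $w$ is the Levi-Civita connection, and the matrix of $dw+\frac12w\times w$ is $\Ric-\frac12RI$. Hence
\begin{equation}\label{f}
\re f=\Ric-\tfrac12RI-\cof k,\qquad \im f_{ab}=\epsilon_{bcd}\nabla_ck_{ad},
\end{equation}
with $\cof k=k^2-\theta k+\frac12(\theta^2-|k|^2)I$. It follows that $\re m=0$, $\im z=0$,
\[
\im m=d\theta-\dv k,\qquad \re z=\varrho+\sigma^2+K-\tfrac13\theta^2 .
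\]
So $\T,q,m,z$ all vanish initially.

Suppose that they vanish for all $t$. Then \eqref{con} holds. The form $\partial_tk$ has matrix $\dot k+k^2$, so by \eqref{f} the imaginary part of $\partial_tA=-\ii\phi$ is \eqref{ev} with $\gamma=1$.

\emph{Step 3: propagation.} Write $\simeq$ for equality up to terms which are real-linear in the undifferentiated quantities $\T,q,m,z$, with smooth coefficients. Since $\partial_tw=\im f$ and $\partial_tk=-\re\phi$, we have
\begin{align}
\partial_t\T&=\im\F+(\partial_tw)\times\omega=*\im\bigl(f-f^T+(\tr f)I\bigr)\simeq0,\label{T}\\
\partial_t(q_c{*\omega^c})&=\partial_t(\omega\cdot k)=-\re(\omega\cdot\phi)=-\re m_c\,{*\omega^c}\simeq0.\label{q}
\end{align}
Let $D=d+A\times$. Then $D\F=0$, $\partial_t\F=-\ii D\phi$ and $D\omega=\T+\ii\,k\times\omega$. From $zv=\omega\cdot\F+\varrho v$ and $\partial_tv=\theta v$ we get
\begin{align*}
\partial_t(zv)&=\ii\,d(\omega\cdot\phi)-\ii\,\T\cdot\phi+k\cdot\F+(k\times\omega)\cdot\phi+\theta(\varrho-\mu)v\\
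&=\ii\,d(m_c{*\omega^c})-\ii\,\T\cdot\phi+\bigl[(k_{ab}-k_{ba})f_{ab}+\theta z\bigr]v .
\end{align*}
From $-mv=\omega\times\F$ we get
\[
-\partial_t(mv)=\ii D(\omega\times\phi)-\ii\,\T\times\phi+k\times\F+(k\times\omega)\times\phi .
\]
The last two terms together have components
\[
\bigl[\epsilon_{cab}(k_{ad}-k_{da})f_{bd}-\theta m_c+\tfrac12\mu q_c\bigr]v\simeq0 .
\]
By \eqref{id},
\[
\omega\times\phi=(z-\Lambda){*\omega}-\F+*(f-f^T),\qquad (f-f^T)_{cb}=\epsilon_{cbd}m_d .
\]
Here $d\Lambda=0$, $D\F=0$ and $D{*\omega}=D\omega\times\omega=\T\times\omega+\ii qv\simeq0$. Therefore
\begin{equation}\label{zm}
\dot z\simeq\ii\,e_c(m_c),\qquad \dot m_c\simeq-\ii\,e_c(z)-\ii\,\epsilon_{cbd}\,e_b(m_d).
\end{equation}
The coefficient matrices of the derivatives in \eqref{zm} are Hermitian. Thus \eqref{T}--\eqref{zm} form a linear homogeneous symmetric hyperbolic system. The $L^2$ estimate and Gr\"onwall's inequality give $\T=q=m=z=0$.

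\emph{Step 4: uniqueness.} Given a solution of the field equations, transport $\omega$ by $\partial_t\omega=k$ and let $w$ be its Levi-Civita connection. By Step 2 and \eqref{bal}, only the real part of the equation for $A$ remains to be checked. The matrix $\im f$ is symmetric and trace free, so $\partial_t\T=0$ gives $(\partial_tw-\im f)\times\omega=0$. By \eqref{id}, $\partial_tw=\im f$. Hence the solution satisfies \eqref{red}, and is unique.
\end{proof}

\subsubsection*{B. Stability without symmetry using a Lyapunov functional}

Write $e_a=E_a^iX_i$, and regard $w$ and $k$ as matrices in the orthonormal frame. In these variables the de Sitter state is the fixed point $E=w=0$, $k=H_*I$, $\varrho=3H_*^2$, which lies at infinite volume. We measure the distance from it by
\[
\N^2=\|E\|^2+\|w\|^2+\|k-H_*I\|^2+\|\varrho-3H_*^2\|^2 .
\]

\begin{theorem}\label{main}
Let $M$ be any closed, connected, oriented three-manifold, and let $H_*$ be a de Sitter value with slope $\nu<1$. There are $\delta,c,C>0$ with the following property. Every smooth dust data set with $\N(0)\le\delta$ has a solution for all $t\ge0$, which is asymptotically de Sitter and satisfies
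\[
\N(t)\le C\N(0)e^{-ct}.
\]
The set of all data whose solutions exist for $t\geq 0$ and have $\N(t)\to0$ is open in the norm $\|\cdot\|$. If instead $\nu>1$, the fixed point is unstable on $M=\mathbb T^3$.
\end{theorem}

\begin{proof}
Choose units with $H_*=1$. Put
\[
\kappa=k-I,\qquad\tau=\tr\kappa,\qquad\eta=\varrho-3,\qquad\ell=\Lambda(H)-3 .
\]
Then $\mu=\eta-\ell$. We work where $\N\le1$. Since $H=1+\av\tau/3$,
\begin{equation}\label{ell}
\ell=2\nu\av\tau+O(\N^2).
\end{equation}

\emph{Step 1: the equations near the fixed point.} Let $(\curl\alpha)_{ab}=\epsilon_{bcd}\,e_c(\alpha_{ad})$. As $d\omega=-w\times\omega$, the matrices $A$ and $f$ satisfy
\[
f=\curl A-A\bigl((\tr w)I-w^T\bigr)+\cof A,\qquad \dot A+Ak=-\ii f-\tfrac{\ii}{2}\mu I .
\]
Insert $A=\ii I+Y$ with $Y=w+\ii\kappa$. By \eqref{id}, $\cof A=-I+\ii((\tr Y)I-Y^T)+\cof Y$. Together with $\dot E_b=-k_{ab}E_a$ this gives
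\begin{equation}\label{pde}
\left.\begin{aligned}
\dot E&=-E+Q,\\
\dot w&=\curl\kappa-w+Q,\\
\dot\kappa&=-\curl w-3\kappa+(\tau-\tfrac12\mu)I+Q,
\end{aligned}\right\}
\end{equation}
where each $Q$ is a homogeneous quadratic polynomial in $(E,w,\kappa)$. The trace of $\kappa$ is not damped in \eqref{pde}. We recover its damping from \eqref{ray} and \eqref{bal}, in a form with no spatial derivatives:
\begin{equation}\label{ode}
\dot\tau=-2\tau-\tfrac12\eta+\tfrac32\ell-|\kappa|^2,\qquad
\dot\eta=-(3+\tau)(\eta-\ell).
\end{equation}

\emph{Step 2: the averages.} For any scalar $u$ we have $\frac{d}{dt}\av u=\av{\dot u}+\av{(\tau-\av\tau)u}$. By \eqref{ell} and \eqref{ode}, the vector $V=(\av\tau,\av\eta)^T$ satisfies
\[
\dot V=JV+O(\N^2),\qquad J=\begin{pmatrix}3\nu-2&-\frac12\\ 6\nu&-3\end{pmatrix}.
\]
The eigenvalues of $J$ are $-2$ and $-3(1-\nu)$. For $\nu<1$ there is therefore a positive definite quadratic form $\E_1(V)$ with
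\[
\dot\E_1\le-c_1\E_1+C\N^3,\qquad c_1>0 .
\]

\emph{Step 3: the fluctuations of $\tau$ and $\eta$.} Put $\tau_\alpha=X^\alpha\tau$, $\eta_\alpha=X^\alpha\eta$ and
\[
\E_2=\sum_{1\le|\alpha|\le4}\int_M(\tau_\alpha^2+\eta_\alpha^2).
\]
Since $X^\alpha\ell=0$, the running of $\Lambda$ drops out of the linear terms, and
\[
\tfrac12\dot\E_2\le\sum_{1\le|\alpha|\le4}\int_M\bigl(-2\tau_\alpha^2-\tfrac12\tau_\alpha\eta_\alpha-3\eta_\alpha^2\bigr)+C\N^3\le-\E_2+C\N^3 .
\]
An average lies between the minimum and the maximum, and $M$ is connected. Hence $|u-\av u|\le C\max_i\sup|X_iu|$, with $C$ independent of $h_t$. Sobolev's inequality then gives
\begin{equation}\label{poi}
\|\tau\|^2+\|\eta\|^2+\|\mu\|^2\le C(\E_1+\E_2).
\end{equation}

\emph{Step 4: the remaining variables.} Put $\E_3=\|E\|^2+\|w\|^2+\|\kappa\|^2$. For $|\alpha|\le4$, each term of $[X^\alpha,e_c]u$ has at most five derivatives in total, and at most four on either $E$ or $u$. One factor thus has at most two derivatives, and the $L^2$ norm of the commutator is at most $C\|E\|\|u\|$. The top order terms combine as
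\[
w_{ab}(\curl\kappa)_{ab}-\kappa_{ab}(\curl w)_{ab}=e_c(\epsilon_{bcd}w_{ab}\kappa_{ad}),
\]
and likewise with $X^\alpha w$ and $X^\alpha\kappa$. Integration by parts moves the derivative onto $E$, so these terms are $O(\N^3)$. The term $(\tau-\frac12\mu)I$ pairs only with the trace of $\kappa$. With \eqref{poi} we obtain
\[
\tfrac12\dot\E_3\le-\E_3+C(\E_1+\E_2)+C\N^3 .
\]

\emph{Step 5: conclusion.} For a large constant $b$, the functional $\E=\E_3+b(\E_1+\E_2)$ is equivalent to $\N^2$ and satisfies
\[
\dot\E\le-4c\,\E+C\E^{3/2}
\]
for some $c>0$. If $\delta$ is small, then $\E(t)\le\E(0)e^{-2ct}$ as long as the solution exists. On bounded intervals $\partial_t\omega=k$ bounds $\|\omega\|$, and its inverse $E$ is bounded. So the solution is global by Lemma \ref{local}.

The matrix of $\omega/a$ in the fixed frame satisfies $\partial_t(\omega/a)=(k-HI)\,\omega/a$, and $\|k-HI\|\le C\N$ is integrable. Thus $\omega/a$ and its inverse converge in $\|\cdot\|$, and the solution is asymptotically de Sitter.

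If a solution has $\N\to0$, then $\N(t_1)<\delta$ for some $t_1$. The same holds for nearby data by continuous dependence, which proves openness.

Finally, flat FLRW solutions on $\mathbb T^3$ satisfy $2\dot H=\Lambda(H)-3H^2$. For $\nu>1$ the value $H_*$ is a repeller of this equation. Taking the torus large and $H_0\ne H_*$ close to $H_*$ makes $\N(0)$ arbitrarily small, which proves instability.
\end{proof}

The theorem does not require the spatial metric to be nearly homogeneous. For any metric $\bar h$ on $M$, the data
\begin{equation}\label{ex}
h=n^2\bar h,\qquad k=H_0I
\end{equation}
have $\N(0)\le\delta$ if $H_0$ is close to $H_*$ and $n$ is large. They have $\mu_0>0$ if $H_0$ is slightly larger than $H_*$ and $n$ is large enough. Any small transverse trace free tensor may be added to $k$.

\subsubsection*{C. Large data analysis using comparison with Bianchi I}

For Bianchi models, \eqref{ev} and $\dot h=2hk$ are ordinary differential equations, with $\mu$ given by \eqref{con}. The momentum constraint is preserved, because the Bianchi identity gives a linear homogeneous equation for it. A solution continues as long as $k$ is bounded. In this part we assume $\Lambda(0)>0$, and we call data \emph{admissible} if $H_0>0$ and $\mu_0\ge0$.

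Introduce
\[
x=3H^2,\qquad S=\sigma^2+K,\qquad F(x)=x-\Lambda\bigl(\sqrt{x/3}\bigr).
\]
Then $F(0)<0$, and the zeros of $F$ correspond to the de Sitter values. While $H>0$, equations \eqref{con}, \eqref{ray} and \eqref{bal} give
\begin{equation}\label{xs}
x'=6\dot H=-3\gamma\mu+S',\qquad S'=-2S-4\sigma^2,\qquad\mu=F(x)-S .
\end{equation}

\begin{lemma}\label{dich}
Suppose that a Bianchi solution has $H_0>0$ and that $H$ is bounded on $[0,t_+)$. Then either it stalls and $H\to0$ as $t\to t_+$, or it is asymptotically de Sitter.
\end{lemma}

\begin{proof}
By \eqref{xs} and Theorem \ref{curv}, $-\frac12R_+\le a^2K\le a^2S\le S_0$. So $|S|$ and $\sigma^2$ are at most $Ba^{-2}$, where $B=|S_0|+\frac12R_+$. Hence
\begin{equation}\label{chi}
x'=-3\gamma F(x)+\chi,\qquad\chi=(3\gamma-2)S-4\sigma^2,\qquad|\chi|\le8Be^{-2\Theta}.
\end{equation}
If $a$ is bounded, then $x$ has a limit, because $x'$ is bounded. A positive limit would give $t_+<\infty$ with $k$ bounded, and the expansion would continue past $t_+$. So the limit is zero.

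If $a$ is unbounded, then $t_+=\infty$. Suppose that $\liminf x<\limsup x$. Each level in between is crossed in both directions at arbitrarily late times, so $F$ vanishes there by \eqref{chi}. Then $x'=\chi$ on that range, and the integrability of $\chi$ rules out infinitely many crossings of a subinterval. Thus $x$ converges. Its limit is a zero of $F$, and so is positive. Finally, $|\sigma|=O(1/a)$ is integrable in $t$, so $a^{-2}h_t$ converges to a left invariant metric.
\end{proof}

For $y>0$ with $F(y)>0$, let $\xi_y$ solve the scalar equation
\begin{equation}\label{xi}
\xi'=-3\gamma F(\xi)-3(2-\gamma)F(y)e^{-6\Theta},\qquad\xi(0)=y .
\end{equation}
This is \eqref{xs} for the Bianchi I solution with $\mu_0=0$ and $S_0=F(y)$. Define
\[
S_c=\inf\{F(y):\ \xi_y\text{ reaches $0$ at a finite }\Theta\},\qquad\inf\emptyset=\infty .
\]

\begin{theorem}\label{large}
Let $\Lambda$ be smooth with $\Lambda(0)>0$, let $0<\gamma\le2$, and put $\Lambda_-=\inf_{H\ge0}\Lambda(H)$.
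\begin{enumerate}
\item[(i)] An admissible solution of type I--VIII has $H\le H_0$ while it expands. It either stalls or is asymptotically de Sitter.
\item[(ii)] If $S_0<S_c$, it is asymptotically de Sitter. No number larger than $S_c$ has this property.
\item[(iii)] $S_c=\infty$ if $\Lambda_-\ge0$ or $\gamma=2$. For $\gamma<2$ we always have $S_c\ge\gamma\Lambda(0)/(2-\gamma)$.
\item[(iv)] If $F$ is unbounded above, every admissible solution of type IX with $R_+\le3\Lambda_-$ is asymptotically de Sitter. The constant $3$ is optimal whenever $\Lambda_-=\Lambda(0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Here $0\le\sigma^2\le S$, so $-6S\le S'\le-2S$. If $S_0=0$, then $x'=-3\gamma F(x)$ with $F(x_0)\ge0$. So $x$ tends monotonically to the largest zero of $F$ in $(0,x_0]$. If $S_0>0$, then $S$ is positive and decreasing. Whenever $x=x_0$ we have $\mu=\mu_0+S_0-S\ge0$, and so $x'<0$. Hence $x\le x_0$, and Lemma \ref{dich} applies.

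(ii) Suppose that the solution stalls. Then $S_0>0$ by the proof of (i), and $x\to0$ at a finite value of $\Theta$. Near that value $\mu=F(x)-S<0$. Let $\Theta_1\ge0$ be the last zero of $\mu$, and put $y=x(\Theta_1)$. Then $0<F(y)=S(\Theta_1)\le S_0$.

For $\Theta\ge\Theta_1$, define a new time $s$ by $S=F(y)e^{-6s}$. The bounds on $S'$ give $1\le d\Theta/ds\le3$. Since $\mu\le0$,
\[
\frac{dx}{ds}=-3\gamma\mu\frac{d\Theta}{ds}-6S\ \ge\ -3\gamma\mu-6S=-3\gamma F(x)-3(2-\gamma)F(y)e^{-6s}.
\]
So $x$ is a supersolution of \eqref{xi}, and $\xi_y(s)\le x(s)$ while both are positive. As $x$ reaches zero at a finite $s$, so does $\xi_y$. Therefore $S_c\le F(y)\le S_0$. Optimality holds because the $\xi_y$ are themselves admissible Bianchi I solutions.

(iii) For $\gamma=2$, equation \eqref{xi} is autonomous and $\xi_y$ cannot pass a zero of $F$ in $(0,y)$. For $\gamma<2$, we have $\xi_y'\le0$ at the first zero of $\xi_y$, and this gives $\gamma\Lambda(0)\le(2-\gamma)F(y)$.

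Now let $\Lambda_-\ge0$, and consider an admissible solution of any type. From $\varrho'=-3\gamma(\varrho-\Lambda)$ and $\varrho_0\ge\Lambda_-$ we get $\varrho\ge\Lambda_-$. Then \eqref{xs} and $x=\varrho+S$ give
\begin{equation}\label{low}
x'+6x=3(2-\gamma)\varrho+3\gamma\Lambda+4K\ge6\Lambda_--2R_+ .
\end{equation}
For $R_+=0$ this implies $x\ge x_0e^{-6\Theta}$, so $S_c=\infty$.

(iv) Choose $\bar x>x_0$ with $3\gamma F(\bar x)>8B$. By \eqref{chi}, $x$ stays below $\bar x$. By \eqref{low}, $x\ge x_0e^{-6\Theta}$. So the solution does not stall, and Lemma \ref{dich} applies.

For optimality, take the round metric with $R_+>3\Lambda(0)$, together with $H_0=0$, $\mu_0=0$ and $\sigma_0^2=\frac12R_+-\Lambda(0)$. The momentum constraint holds, since left invariant symmetric tensors on the round sphere are divergence free. By \eqref{ray}, $6\dot H=6\Lambda(0)-2R_+<0$ initially. Nearby data with $\mu_0=0$ and small $H_0>0$ therefore recollapse.
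\end{proof}

For the law used in \cite{SS} the threshold can be computed.

\begin{corollary}\label{quad}
Let $\Lambda=\Lambda_0+\alpha_2H^2$ with $\Lambda_0>0$ and $\alpha_2=3\nu<3$, and let $0<\gamma<2$. All admissible solutions of types I--VIII are asymptotically de Sitter if and only if $\alpha_2\ge0$. For $\alpha_2<0$,
\begin{equation}\label{Sc}
S_c=\frac{\Lambda_0}{|\nu|}\left(\frac{2-\gamma}{\gamma|\nu|}\right)^{\lambda/(6-\lambda)},\qquad\lambda=3\gamma(1-\nu),
\end{equation}
where the power is read as $e^{2/(2-\gamma)}$ if $\lambda=6$. For every $S_0>S_c$, each of the types I--VIII contains admissible solutions with this value of $S_0$ which recollapse.
\end{corollary}

\begin{proof}
For $\alpha_2\ge0$ use Theorem \ref{large}. Let $\nu<0$ and $x_*=\Lambda_0/(1-\nu)$, so that $F(x)=(1-\nu)(x-x_*)$. For $\lambda\ne6$ the solution of \eqref{xi} is
\[
\xi_y=x_*+(y-x_*)\psi,\qquad
\psi(\Theta)=\frac{6\nu e^{-\lambda\Theta}+3(2-\gamma)(1-\nu)e^{-6\Theta}}{6-\lambda}.
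\]
Put $r=\gamma|\nu|/(2-\gamma)$, so that $6-\lambda=3(2-\gamma)(1-r)$. The function $\psi$ has exactly one critical point, given by $e^{-(6-\lambda)\Theta}=r$. It lies at positive $\Theta$, and there $\psi$ takes its minimum $-|\nu|r^{\lambda/(6-\lambda)}$. For $\lambda=6$ we have instead $\psi=(1-6|\nu|\Theta)e^{-6\Theta}$, with minimum $-|\nu|e^{-2/(2-\gamma)}$. Thus $\xi_y$ reaches zero exactly when $F(y)\,|\min\psi|\ge\Lambda_0$, which is \eqref{Sc}.

If $F(y)=S_0>S_c$, then $\xi_y'<0$ at the first zero. The Bianchi I solution reaches it in finite time with $\dot H<0$, and so recollapses.

Now let $\bar h$ be a left invariant metric of any type I--VIII. The momentum constraint places three linear conditions on the five components of $\sigma$. So it has a nonzero solution, which also serves for $n^2\bar h$. For large $n$, take $h=n^2\bar h$ and $3H_0^2=y$, and scale $\sigma$ so that $\sigma^2+K=S_0$. Then $\mu_0=0$. In a frame orthonormal for $h$ the structure constants are $O(1/n)$. As $n\to\infty$, the equations and data therefore converge to those of the Bianchi I solution, and $H$ changes sign for large $n$.
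\end{proof}

For example, dust with $\alpha_2=-1$ has $S_c=27\Lambda_0$. Recollapse is an open condition, so it also occurs with $\mu_0>0$. These solutions start where $\Lambda(H_0)<0$, yet the flat FLRW solution with the same $H_0$ is asymptotically de Sitter. The fits in \cite{Chaudhary} do not exclude a negative coefficient of $H^2$.

Parts B and C can be combined. Take an asymptotically de Sitter Bianchi dust solution with $\nu<1$, on a compact quotient $M$ of its group by a lattice, and choose the $X_i$ left invariant. Then $E$ and $w$ are constant in space and $O(1/a)$, so $\N\to0$. By Theorem \ref{main}, this solution is stable under all small inhomogeneous perturbations, however far from de Sitter space it starts. For the quadratic law with $\Lambda_0>0$ and $\alpha_2<3$, this includes every admissible flat FLRW dust solution on $\mathbb T^3$.

\subsubsection*{D. Late time behaviour of the matter density}

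For an asymptotically de Sitter solution, \eqref{con} gives $\varrho\to3H_*^2$ and $\mu\to0$. Hence $\omega_{eff}=-1+\gamma\mu/\varrho\to-1$ and $\Omega_{tt}=\varrho/(3H^2)\to1$ uniformly. In flat FLRW models with matter, $\mu'/\mu\to-\lambda$, where $\lambda=3\gamma(1-\nu)$. Spatial curvature changes this rate. Let $K_\infty$ be $-\frac12$ times the average scalar curvature of $h_\infty$.

\begin{theorem}\label{late}
For every asymptotically de Sitter closed or Bianchi solution with $\lambda>2$,
\[
a^2\mu\longrightarrow\frac{2\nu K_\infty}{\lambda-2}\qquad\text{uniformly in space.}
\]
\end{theorem}

\begin{proof}
The convergence of $a^{-2}h_t$ gives $|\Ric|=O(a^{-2})$ and $a^2\av K\to K_\infty$. The trace free part of \eqref{ev} gives $\partial_t(a^2\sigma)+(\theta-2H)a^2\sigma=O(1)$. Since $\theta-2H\to H_*$, it follows that $\sigma=O(a^{-2})$.

In a closed model, let $\Delta$ denote the difference between the values at two fixed points of $M$. By \eqref{con}, $|\Delta\theta|\le C(|\Delta\mu|+a^{-2})$ at late times. By \eqref{bal}, $\partial_t\Delta\mu=-\Delta(\theta\mu)$. As $\mu\to0$, the function $u=a^2\Delta\mu$ satisfies
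\[
\dot u=-H_*u+o(1)(1+|u|),
\]
uniformly in the two points. So $a^2(\mu-\av\mu)\to0$ and $\theta-3H=O(a^{-2})$ uniformly. In a Bianchi model both statements are trivial.

Averaging \eqref{ray} and \eqref{bal} gives
\[
6\dot H=-3\gamma\av\mu-2\av K-6\av{\sigma^2}+2\av{(\theta-3H)^2},\qquad
\av\mu'=-3\gamma\av\mu-\frac{\Lambda_H}{H}\dot H .
\]
The last two terms of the first equation are $O(a^{-4})$, and $\Lambda_H/(6H)\to\nu$. Therefore
\[
(a^2\av\mu)'=-\bigl(\lambda-2+o(1)\bigr)a^2\av\mu+2\nu K_\infty+o(1),
\]
and the limit follows.
\end{proof}

By Theorem \ref{curv}, $K_\infty>0$ in every Bianchi type other than I, VII$_0$ and IX. For the data \eqref{ex}, Step 5 of the proof of Theorem \ref{main} shows that $n^{-2}h_\infty\to\bar h$ as $\N(0)\to0$. So for small $\N(0)$, the sign of $K_\infty$ is opposite to that of the total scalar curvature of $\bar h$, when the latter is nonzero.

Let $\lambda>2$. If $\nu K_\infty\neq0$, the density contrast $\mu/\av\mu-1$ tends to zero uniformly. For dust with constant $\Lambda$, by comparison, $\mu v$ is conserved and the contrast freezes. If $\nu K_\infty<0$, then $\mu$ eventually becomes negative, although the geometry remains regular.

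\subsection*{Case II: Dynamical system analysis for $\dot G\ne0$ and constant $\rho_\Lambda$}

Let $\rho_\Lambda>0$ be constant. Then
\[
8\pi G=\Lambda(H)/\rho_\Lambda,\qquad\rho_m=\rho_\Lambda\,\mu/\Lambda(H).
\]
Positivity of $G$ means positivity of $\Lambda$. It holds along the solutions of Theorem \ref{main} when $\delta$ is small.

Consider an admissible solution of type I--VIII, with $\Lambda>0$ on $[0,H_0]$. Since $H\le H_0$, the estimate \eqref{low} uses only these values of $\Lambda$. So the solution is asymptotically de Sitter, whatever its initial shear and curvature.

In both settings $G\to3H_*^2/(8\pi\rho_\Lambda)$ and $\rho_m\to0$. The homogeneous result holds for all $0<\gamma\le2$. The range $\gamma<\frac13$ tabulated for this case in \cite{SS} comes from a spectral radius test, which applies to iterated maps and is not a restriction on the flow.

\subsection*{Case III: Dynamical system analysis for $\dot G\ne0$ and $\dot\rho_\Lambda\ne0$}

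Now matter is conserved, $\dot\rho_m+\gamma\theta\rho_m=0$, with $\rho_m>0$. The coupling is $8\pi G=\mu/\rho_m$, which in a closed model may depend on position. Equation \eqref{bal} becomes
\begin{equation}\label{G}
8\pi\rho_m\dot G=-\dot\Lambda .
\end{equation}
Where $G\ne0$, this is the relation $(\rho_m+\rho_\Lambda)\dot G+G\dot\rho_\Lambda=0$ of \cite{SS}. The finite fixed point found there is unstable. Theorems \ref{main} and \ref{large} show that the geometry is exactly as stable as in Case I. The coupling, however, need not converge.

\begin{corollary}\label{Gcor}
Consider a solution given by Theorem \ref{main}, or an asymptotically de Sitter Bianchi solution. Suppose that $\lambda>2$ and $\nu K_\infty\ne0$. Then $a^{3\gamma}\rho_m$ has a positive limit $\rho_\infty$, and
\[
8\pi G\,a^{2-3\gamma}\to\frac{2\nu K_\infty}{(\lambda-2)\rho_\infty},\qquad\frac{\dot G}{HG}\to3\gamma-2 .
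\]
If $G$ is initially positive and $\nu K_\infty<0$, then $G$ vanishes at a finite time.
\end{corollary}

\begin{proof}
We have $\partial_t\ln(a^{3\gamma}\rho_m)=-\gamma(\theta-3H)$, which is integrable. Theorem \ref{late} then gives the first limit and the last statement. By \eqref{G} and the proof of that theorem,
\[
\frac{\dot G}{HG}=-\frac{\Lambda_H}{6H}\,\frac{6\dot H}{\mu}\longrightarrow3\gamma\nu+(\lambda-2)=3\gamma-2 .\qedhere
\]
\end{proof}

In flat FLRW models the same computation gives $\dot G/(HG)\to3\gamma\nu$, which is small when the running is small. For dust with $K_\infty\ne0$ the limit is $1$, however small $\nu\ne0$ may be. Table \ref{tab} collects the three cases.

\begin{table}[h]
\centering
\caption{Late time behaviour of the solutions in Corollary \ref{Gcor} ($\lambda>2$, $\nu K_\infty\ne0$)}\label{tab}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Case & $G$ & $\rho_\Lambda$ & $\rho_m$ & $\omega_{eff}$ & $\Omega_{tt}$\\ \hline
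I & constant & $\to3H_*^2/(8\pi G)$ & $\propto a^{-2}$ & $-1$ & $1$\\
II & $\to3H_*^2/(8\pi\rho_\Lambda)$ & constant & $\propto a^{-2}$ & $-1$ & $1$\\
III & $\propto a^{3\gamma-2}$ & $\propto a^{2-3\gamma}$ & $\propto a^{-3\gamma}$ & $-1$ & $1$\\ \hline
\end{tabular}
\end{table}

\section{Conclusion}

We have extended the stability theory of running vacuum models from the FLRW phase space to inhomogeneous and anisotropic spacetimes, for an arbitrary smooth $\Lambda(H)$ and for three possibilities of $G$ and $\rho_\Lambda$. The condition $\Lambda_H(H_*)<6H_*$, which is $\alpha_2<3$ for the quadratic law, gives nonlinear stability without symmetry on every closed orientable three-manifold. The reverse inequality gives instability. For large data in Bianchi types I--VIII, one scalar equation determines the optimal no-hair bound $S_c$. For the quadratic law with $\gamma<2$, attraction is global exactly when $0\le\alpha_2<3$, and for $\alpha_2<0$ the bound is \eqref{Sc}. When $\lambda>2$ and $\nu K_\infty\neq0$, spatial curvature governs the late time matter density, or the coupling $G$ if matter is conserved.

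The theorem without symmetry concerns irrotational geodesic dust, with $H$ defined by the total volume. It does not cover pressure, vorticity, the borderline slope $\nu=1$, or prescriptions in which $\Lambda$ depends on the local expansion. We have also not treated laws involving $\dot H$, or varying $G$ models which prescribe $\rho_\Lambda(H)$ in place of $\Lambda(H)$.

\end{document}
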